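\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\myparagraph}[1]{\vspace{10pt}\noindent\textbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Mechanism Design for Market Makers with Many Assets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automated market maker (AMM) can defend against miner extractable value by processing each block of orders as a batch. For pools with two assets, Chan, Wu, and Shi gave a mechanism that is arbitrage resilient under any sequencing and incentive compatible under weak fair sequencing. It is also weakly locally efficient. They asked how their results extend to more assets.

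We determine exactly how far they extend. Call two trading directions \emph{complements} if a trade in one can improve the pool's rate in the other. For any number of assets and any smooth, strictly convex pool, the three guarantees can be achieved on a set of directions if and only if the only complements in the set are opposite directions of the same pair. The two-asset theorem is a special case. With three or more assets and all directions listed, the guarantees are incompatible, even for randomized mechanisms that may keep a surplus. For the constant-product pool on $n$ assets, even a $\theta$-approximate version of efficiency requires $\theta=O(n^{-1/2})$.

We also give a deterministic mechanism that accepts orders in all directions, keeps the potential exactly constant, and is arbitrage resilient and incentive compatible for every $n$. For weighted-product pools, this one mechanism is efficient on every set of directions on which any incentive compatible mechanism can be.
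\end{abstract}

\section{Introduction}

An automated market maker (AMM) is a smart contract that holds reserves of crypto-assets and trades with anyone, subject to keeping a potential function $\Phi$ of the reserves constant. The best known example holds two assets and preserves the product of the reserves. Pools with more assets are also in use. A Balancer pool~\cite{MM19}, for example, holds reserves $R_1,\dots,R_n$ and preserves a weighted product $\prod_k R_k^{w_k}$. Every trade moves the prices, so whoever sequences a block can profit by placing its own trades around those of the users. This profit is called miner extractable value (MEV).

Chan, Wu, and Shi~\cite{CWS25} showed that a two-asset pool can remove such opportunities by design. Their mechanism matches opposite orders at the initial price and sends the remainder to the pool in order of arrival. It is \emph{arbitrage resilient} however the block is sequenced. If the consensus layer sequences orders by arrival time, it is also \emph{incentive compatible} (IC): nobody gains from misreports, fake orders, or delays. Li, Shi, and Zhang~\cite{LSZ26} observed that it is \emph{weakly locally efficient} (wLE) as well. This means that an order which accepts the initial price is either filled or priced out by the final price.

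A third asset changes the problem. With two assets, the only orders that help one another are exact opposites, and they can be matched until one side runs out. Suppose instead that one user pays asset $1$ for asset $2$, and another pays asset $2$ for asset $3$. Each makes the other's trade cheaper, but the trades do not cancel, and somebody must pay for moving the pool. A strategic user also has new options. It can route its trade through other assets and place the legs at different times.

\subsection{Our Results and Contributions}

A \emph{direction} $a\to b$ stands for paying asset $a$ and receiving asset $b$. A \emph{listing} is the set of directions in which the pool takes orders. We ask two questions.
\begin{itemize}
\item For which pools and listings can all the two-asset guarantees be kept?
\item What can be guaranteed when every direction is listed?
\end{itemize}

\myparagraph{An exact characterization.}
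Two directions are \emph{complements} if a trade in one can lower the pool's rate in the other. A listing is \emph{conflict-free} if its only complements are opposite directions $a\to b$ and $b\to a$. Our main result (Theorem~\ref{thm:char}) is the following.
\begin{quote}\emph{For a smooth, strictly convex pool with any number of assets, a listing admits an arbitrage resilient, IC, and wLE mechanism if and only if it is conflict-free.}\end{quote}
The mechanism (Theorem~\ref{thm:listed}) is deterministic and preserves the potential exactly. It needs neither strict convexity nor second derivatives. For two assets every listing is conflict-free, and we recover the theorems of~\cite{CWS25}.

The impossibility (Theorem~\ref{thm:imp}) uses two users who can misreport only their limit prices. It covers randomized mechanisms and mechanisms that keep or burn a surplus. For $n\ge3$ the full listing is never conflict-free, so the verbatim extension of the two-asset guarantees fails for every such pool.

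\myparagraph{One mechanism for all directions.}
Our second mechanism (Theorem~\ref{thm:open}) takes orders in all $n(n-1)$ directions. It preserves the potential exactly and is arbitrage resilient and IC. Every order that it admits satisfies the wLE condition. It turns away an order that accepts the initial price only if it has already admitted a complement of that order. For weighted-product pools it turns away no such order when the submitted directions are conflict-free. By the characterization, no IC mechanism is wLE on any further listing.

\myparagraph{Approximate efficiency.}
One might ask only that the final price move a fraction $\theta$ of the way to the limit of each unfilled order. For the constant-product pool with all directions listed, we show that this requires $\theta\le\sqrt{32/(n+2)}$ (Theorem~\ref{thm:approx}). No constant fraction works for all $n$.

\myparagraph{Techniques.}
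The absence of complements is a condition on marginal rates. The main step in the positive results turns it into a global statement: if any subset of the trades is deleted from a complement-free sequence, the remaining trades, at their original prices, do not lower the potential. This bounds what a user can collect from many orders spread over assets and time. For the negative results, we expand the pool to second order and show that truthfulness promises the users more utility than their trades create.

\subsection{Comparison with Related Work}

\myparagraph{Two-asset AMM mechanisms.}
Our model is that of Chan, Wu, and Shi~\cite{CWS25}, who posed the multi-asset question. By settling in batches, they avoid an impossibility of Ferreira and Parkes~\cite{FP23} for sequential execution. Li, Shi, and Zhang~\cite{LSZ26} defined wLE. They showed that IC rules out full local efficiency, and also rules out wLE combined with uniform pricing. Zhang et al.~\cite{ZXS26} showed that without fair sequencing, no deterministic anonymous mechanism with exact settlement is IC and wLE. The Otter mechanism~\cite{SZCL26} regains IC and efficiency under censorship resilience by diverting a surplus. Clinching and uniform-price designs are studied in~\cite{ZLS26,Pen26}.

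To our knowledge, this whole line of work concerns two assets. There, IC and wLE can be obtained from fair sequencing or, given censorship resilience, from surplus diversion or a ban on fake identities. Our impossibility holds when all of these are granted together.

\myparagraph{Multi-asset exchanges.}
Ramseyer et al.~\cite{RGGM24} study multi-asset batch exchanges that include AMMs and clear at uniform prices. They do not obtain IC. Feys~\cite{Fey26} studies strategy-proofness in choosing the trading function of a multi-asset pool, whereas our trading function is fixed.

\myparagraph{Ideas that we use.}
On a pair listed in both directions we run the mechanism of~\cite{CWS25}, written with the augmented cost curves of~\cite{SZCL26}. We reprove the property of it that we need. That substitutability discourages fake identities is known from the work of Yokoo, Sakurai, and Matsubara~\cite{YSM04} on combinatorial auctions. Splitting along a tight subset, as in Lemma~\ref{lem:split}, is borrowed from polymatroid theory~\cite{Edm70}. Our negative results adapt the deficit argument of Myerson and Satterthwaite~\cite{MS83} and the free-rider argument of Mailath and Postlewaite~\cite{MP90}.

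\subsection{Scope and Open Questions}

We consider one pool and one batch, and each user truly wants to swap one asset for one other asset. Our IC results assume the same idealized fair sequencing as~\cite{CWS25}. On batches with many complements, our second mechanism may turn away many orders, and we do not claim that it turns away as few as possible. We also do not know whether Theorem~\ref{thm:approx} is tight, or whether some $\theta>0$ is achievable for a fixed $n\ge3$.

\section{Definitions}

\subsection{Pools and Trades}

There are $n\ge2$ assets, and a pool state is a vector $R\in\RR^n_{>0}$. We write $\one_k$ for the $k$-th unit vector and $\one$ for the all-ones vector. Inequalities between vectors are coordinatewise.

\myparagraph{Potential function.}
The potential $\Phi:\RR^n_{>0}\to\RR$ is quasi-concave and continuously differentiable, with positive partial derivatives. We fix a value $L$ of $\Phi$ and put
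\[
M=\{R:\Phi(R)=L\},\qquad K=\{R:\Phi(R)\ge L\}.
\]
Then $K$ is convex and upward closed, and $K\setminus M$ is open. We assume that $K$ is closed in $\RR^n$, which says that no finite payment drains a reserve. These assumptions hold in~\cite{CWS25}, where $M$ is the graph of a decreasing bijection of $(0,\infty)$. The pool is \emph{regular} if, in addition, $\Phi$ is twice continuously differentiable and $M$ contains no line segment. Only the negative results use regularity.

\myparagraph{Trades.}
A \emph{direction} is an ordered pair $e=(a\to b)$ of distinct assets. Its \emph{opposite} is $\bar e=(b\to a)$. Its \emph{rate} at $R$ is
\[
\rho_e(R)=\partial_b\Phi(R)/\partial_a\Phi(R),
\]
the marginal price of $b$ in units of $a$. We write $(\beta,\gamma)_e=\beta\one_b-\gamma\one_a$ for the net gain of a user who receives $\beta$ units of $b$ and pays $\gamma$ units of $a$. When $\beta,\gamma\ge0$, we call this an \emph{$e$-vector}. An $e$-vector $y$ is an \emph{$e$-trade at} $R\in M$ if $R-y\in M$. A \emph{trade sequence from $R$} is a finite sequence of trades, each made at the state left by the previous ones.

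\begin{fact}[Cost curves]\label{fact:cost}
For each $R\in M$ and direction $e$, there is a convex, strictly increasing, continuously differentiable function $c=c_{e,R}$ from a bounded interval $[0,\beta_{\max})$ onto $[0,\infty)$ with the following properties. Put $c=\infty$ beyond this interval. For $\beta,\gamma\ge0$, the state $R-(\beta,\gamma)_e$ lies in $K$ iff $\gamma\ge c(\beta)$, and it lies in $M$ iff $\gamma=c(\beta)$. In the latter case its rate $\rho_e$ equals $c'(\beta)$. In particular, $\rho_e$ is nondecreasing and unbounded along $e$-trades.
\end{fact}
\begin{proof}
The pairs $\beta,\gamma\ge0$ with $R-(\beta,\gamma)_e\in K$ form a closed convex set that is preserved by raising $\gamma$ or lowering $\beta$. Let $c(\beta)$ be the least feasible $\gamma$. The resulting state lies in $M$: if it had $\Phi>L$, then $\gamma$ would be positive and could be lowered. A larger payment leads into the open set $K\setminus M$, so the domain of $c$ is open on the right. The domain is bounded by $R_b$, and $c\to\infty$ at its right end because $K$ is closed. The implicit function theorem gives the derivative.
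\end{proof}

\subsection{Swap Mechanisms}

\myparagraph{Orders.}
An order is a tuple $(e,t,v,r,\alpha)$. Here $e$ is a direction, $t\in\{{\sf Buy},{\sf Sell}\}$, $v\ge0$ is an amount, $r>0$ is a limit rate, and $\alpha$ is the arrival time. An $e$-vector $(\beta,\gamma)_e$ is \emph{within the cap} if $\beta\le v$ for a {\sf Buy} order, or $\gamma\le v$ for a {\sf Sell} order. It \emph{fills} the order if equality holds. For $n=2$, these are the four order types of~\cite{CWS25}.

\myparagraph{Mechanisms.}
A \emph{listing} $G$ is a set of directions. A mechanism for $G$ receives an initial state $R_0\in M$ and finitely many orders with directions in $G$. It gives each order an outcome $(\beta,\gamma)_e$ that is within the cap and has $\gamma\le r\beta$. The end state $R_{\rm end}$ is $R_0$ minus the sum of the outcomes, and it must lie in $M$. Mechanisms are deterministic until Section~\ref{sec:imp}.

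\myparagraph{Units.}
Given $R_0$, we always choose the units of the assets so that $\nabla\Phi(R_0)=\one$. All initial rates are then $1$, and quasi-concavity gives
\begin{equation}\label{eq:support}
R_0-y\in K\quad\Longrightarrow\quad\one\cdot y\le0.
\end{equation}
An order is \emph{eligible} if $r\ge1$, that is, if it accepts the initial rate.

\subsection{Arbitrage Resilience and Efficiency}

The following properties are required for every initial state and every list of orders.

\begin{definition}[Arbitrage resilience~\cite{CWS25}]
No subset of the orders has a joint outcome $z\ge0$ with $z\ne0$.
\end{definition}

Since the list is arbitrary, this guarantee holds in the \emph{plain model}, where the block producer may insert, drop, and reorder orders.

\begin{definition}[Weak local efficiency~\cite{LSZ26}]
An order \emph{satisfies the wLE condition} if it is filled or $\rho_e(R_{\rm end})\ge r$. A mechanism is wLE if every eligible order satisfies this condition.
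\end{definition}

For $0<\theta\le1$, we define \emph{$\theta$-wLE} by weakening the inequality to $\rho_e(R_{\rm end})\ge1+\theta(r-1)$.

\subsection{Incentive Compatibility in the Weak Fair-Sequencing Model}

A user's type is an order $(e,t,v,r,\alpha)$ with $e\in G$, and the honest strategy is to submit it. Different users have different true arrival times. A strategic user sees all other orders. It may then submit any finite set of orders, in any listed directions, with arrival times at least $\alpha$. Ties that it creates may be broken arbitrarily. It cannot censor or alter the orders of others.

For an $e$-vector $z=(\beta,\gamma)_e$ within the cap, the user's utility is $U(z)=r\beta-\gamma$. A deviation can produce other outcomes, so, as in~\cite{CWS25}, outcomes are only partially ordered.

\begin{definition}[Incentive compatibility]\label{def:ic}
Let $z^*$ be the user's honest outcome, and let $z'\in\RR^n$ be the joint outcome of its orders under a deviation. The deviation is \emph{profitable} if some $e$-vector $z$ within the cap satisfies $z'\ge z$ and $U(z)\ge U(z^*)$, and moreover $z'\ne z$ or $U(z)>U(z^*)$. A mechanism is IC if no user ever has a profitable deviation.
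\end{definition}

Thus more of any asset is better, and outcomes within the cap are ranked by utility. Ending up short of a third asset, or overspending a {\sf Sell} cap, does not count as an improvement. Only the net outcome matters, so the individual orders may sell any amount of any asset. For $n=2$, this is how the partial order of~\cite{CWS25} compares a deviation with the honest outcome.

\subsection{Complements}

\begin{definition}
A direction $f$ \emph{undercuts} a direction $e$ if some $f$-trade, at some state of $M$, strictly lowers $\rho_e$. Two directions are \emph{complements} if one undercuts the other. They are \emph{independent} if trades in either one never change the rate of the other. A set of directions is \emph{aligned} if it contains no complements. It is \emph{conflict-free} if any two complements in it are opposites.
\end{definition}

By Fact~\ref{fact:cost}, no direction undercuts itself, and opposites are always complements. A pair of assets is \emph{two-way} in a listing if both of its directions are listed, and \emph{one-way} if exactly one is.

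\begin{example}[Weighted products]\label{ex:prod}
The pool $\Phi=\prod_kR_k^{w_k}$, with all $w_k>0$, is regular and has $\rho_{a\to b}=w_bR_a/(w_aR_b)$. So $p\to q$ undercuts $a\to b$ iff $q=a$ or $p=b$. A listing is therefore conflict-free iff it contains no path $a\to b\to d$ with $a\ne d$. Each connected component of such a listing is either a single two-way pair, or a set of directions from one group of assets to a disjoint group.
\end{example}

\begin{example}[A hub]
For $\Phi=R_1-\sum_{k\ge2}1/R_k$ and $L>0$, we have $\rho_{1\to k}=R_k^{-2}$. Listing every pair $\{1,k\}$ in both directions is conflict-free.
\end{example}

\section{Our Swap Mechanisms}

\subsection{Construction}

\myparagraph{Serving an order on a curve.}
A \emph{curve} is a convex, strictly increasing, continuously differentiable function $C$ from a bounded interval $[0,x_{\max})$ onto $[0,\infty)$. Both $C$ and $C'$ are taken to be infinite beyond this interval. To \emph{serve} an order on $C$ from position $x$, we move to the largest $x^+\ge x$ such that $C'(x^+)\le r$ and
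\[
\bigl(x^+-x,\;C(x^+)-C(x)\bigr)_e
\]
is within the cap. If $C'(x)>r$, we put $x^+=x$. The displayed vector is the order's outcome. By convexity, it respects the limit rate and maximizes $U$ among the vectors $(\beta,C(x+\beta)-C(x))_e$ within the cap. Moreover, either the order is filled or $C'(x^+)\ge r$.

For a direction $e$ and $m\ge0$, define the \emph{augmented curve}
\[
\hat c_{e,m}(x)=\begin{cases}x&\text{if }x\le m,\\ m+c_{e,R_0}(x-m)&\text{if }x\ge m.\end{cases}
\]
It offers $m$ units at the initial rate and then follows the pool.

Figure~\ref{fig:mech} gives two basic rules and our two mechanisms. Each mechanism divides the orders into groups and runs one rule on each group \emph{separately, starting from $R_0$}. Section~\ref{sec:wle} shows that the resulting outcomes can be settled together.

\begin{figure}[t]
\begin{mdframed}
\begin{center}\textbf{Our swap mechanisms}\end{center}

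\noindent\textbf{Input:} A state $R_0$ and a list of orders. Ineligible orders and orders of amount $0$ are dropped and get outcome $0$.

\medskip\noindent\textbf{Queue rule} (for orders whose directions are aligned). Set $S=R_0$. In order of arrival, serve each order on $c_{e,S}$ from position $0$, where $e$ is its direction, and subtract its outcome from $S$.

\medskip\noindent\textbf{Pair rule} (for orders in directions $e$ and $\bar e$). Let $V_e$ and $V_{\bar e}$ be the total amounts in the two directions. Serve the $e$-orders one after another along $\hat c_{e,V_{\bar e}}$, in order of arrival and starting from position $0$. Serve the $\bar e$-orders along $\hat c_{\bar e,V_e}$ in the same way.

\medskip\noindent\textbf{Mechanism 1} (for a conflict-free listing $G$).
\begin{enumerate}
\item The orders on each two-way pair of $G$ form a group. Run the pair rule on it.
\item All other orders form one group. Run the queue rule on it.
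\end{enumerate}

\noindent\textbf{Mechanism 2} (all directions listed).
\begin{enumerate}
\item Let $D$ be the set of directions of the remaining orders. Two directions are \emph{linked} if they share an asset or are not independent. The connected components of $D$ under this relation are its \emph{clusters}. The orders of each cluster form a group.
\item If a cluster involves only two assets, admit all its orders and run the pair rule.
\item Otherwise use the \emph{greedy rule}. In order of arrival, admit an order unless its direction is a complement of the direction of an order already admitted. Run the queue rule on the admitted orders. The others get outcome $0$.
\end{enumerate}
\end{mdframed}
\caption{Our swap mechanisms. For $n=2$ with both directions listed, both reduce to the pair rule, which is the mechanism of~\cite{CWS25}.}
\label{fig:mech}
\end{figure}

\begin{theorem}[Conflict-free listings]\label{thm:listed}
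For every pool and every conflict-free listing, Mechanism~1 ends in a state of $M$ and is wLE. It is arbitrage resilient in the plain model and IC in the weak fair-sequencing model.
\end{theorem}

\begin{theorem}[All directions]\label{thm:open}
For every pool, Mechanism~2 ends in a state of $M$. It is arbitrage resilient in the plain model and IC in the weak fair-sequencing model. Every admitted order satisfies the wLE condition.

Moreover, every eligible order satisfies the wLE condition if $D$ is conflict-free and no two-way pair of $D$ shares an asset with another pair of $D$. For weighted-product pools, it suffices that $D$ is conflict-free.
\end{theorem}

We prove arbitrage resilience next, and the remaining claims in Section~\ref{sec:proof}.

\subsection{Proof of Arbitrage Resilience}

Augmented curves have slope at least $1$. The queue rule is run only on aligned directions, so the rates of these directions never fall below their initial value $1$. Hence in both mechanisms every order has $\gamma\ge\beta$. In other words,
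\begin{equation}\label{eq:nogain}
\one\cdot y\le0\qquad\text{for the outcome $y$ of every order.}
\end{equation}
The same inequality holds for any sum of outcomes, so such a sum cannot be nonnegative and nonzero. The argument applies to every list of orders and every sequencing. \qed

\section{Proof of Efficiency and Incentive Compatibility}\label{sec:proof}

\subsection{Useful Facts}

For vectors $y_1,\dots,y_k$ and $J\subseteq[k]$, write $y_J=\sum_{j\in J}y_j$. The family is \emph{safe at $R$} if $R-y_J\in K$ for every $J\subseteq[k]$.

\begin{lemma}[Splitting]\label{lem:split}
Let $y_j$ be an $e_j$-vector for each $j\in[k]$. Suppose that the family is safe at $R\in M$ and that $R-y_{[k]}\in M$. Then some trade sequence with directions in $\{e_1,\dots,e_k\}$ leads from $R$ to $R-y_{[k]}$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=1$, the vector $y_1$ is itself a trade.

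Let $k\ge2$, and put $I=\{2,\dots,k\}$, $y_1=(\beta,\gamma)_{e_1}$, and $c=c_{e_1,R}$. Safety gives $c(\beta)\le\gamma$. For $\tau\in[0,\beta]$, let $w(\tau)=(\tau,c(\tau))_{e_1}$ and $R(\tau)=R-w(\tau)\in M$. Note that $y_1-w(\tau)$ is an $e_1$-vector. The set of $\tau$ for which $(y_j)_{j\in I}$ is safe at $R(\tau)$ is closed and contains $0$. Let $\tau^*$ be its maximum.

We claim that $R(\tau^*)-y_J\in M$ for some nonempty $J\subseteq I$. If $\tau^*<\beta$, this follows from maximality, since $K\setminus M$ is open. If $\tau^*=\beta$, then $R(\beta)-y_I$ lies in $K$ and is coordinatewise at most $R-y_{[k]}\in M$. So it lies in $M$, and $J=I$ works.

Replace $y_1$ by $y_1-w(\tau^*)$. The new family is safe at $R(\tau^*)$. Indeed, subsets containing the first vector lead to the same states as before, and the other subsets are covered by the choice of $\tau^*$. Now go from $R$ to $R(\tau^*)$ by the trade $w(\tau^*)$. Apply the induction hypothesis to the vectors indexed by $J$ at $R(\tau^*)$, and then to the remaining vectors at $R(\tau^*)-y_J$. Both subfamilies are safe at these states and have fewer than $k$ members.
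\end{proof}

\begin{lemma}[Undoing a trade]\label{lem:undo}
Suppose that an $f$-trade leads from $R$ to $R'$. Let $y_j$ be an $e_j$-vector for each $j\in[k]$, where no $e_j$ undercuts $f$. If the family is safe at $R'$, then it is safe at $R$.
\end{lemma}
\begin{proof}
Write $f=(p\to q)$ and $e_j=(a_j\to b_j)$. Traverse the trade backwards along its cost curve. This gives a path $R(\tau)\in M$, $0\le\tau\le T$, from $R'$ to $R$, with velocity $\one_q-\rho_f(R(\tau))\one_p$.

Fix $\eta>0$ and let $y_j(\tau)=y_j-\eta\tau\one_{a_j}$, which is again an $e_j$-vector. Let $\tau^*$ be the largest $\tau$ for which the family $(y_j(\tau))_j$ is safe at $R(\tau)$. Suppose that $\tau^*<T$.

Consider a nonempty $J$ for which $Q=R(\tau^*)-y_J(\tau^*)$ lies in $M$. By Lemma~\ref{lem:split}, $Q$ is reached from $R(\tau^*)$ by trades that do not undercut $f$. Hence $\rho_f(Q)\ge\rho_f(R(\tau^*))$. The derivative of $\Phi(R(\tau)-y_J(\tau))$ at $\tau^*$ is therefore
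\[
\partial_p\Phi(Q)\bigl(\rho_f(Q)-\rho_f(R(\tau^*))\bigr)+\eta\sum_{j\in J}\partial_{a_j}\Phi(Q)>0.
\]
So $R(\tau)-y_J(\tau)\in K$ for $\tau$ slightly larger than $\tau^*$. The same holds for every other nonempty $J$, because $K\setminus M$ is open, and it is trivial for $J=\emptyset$. This contradicts maximality.

Thus $\tau^*=T$. Letting $\eta\to0$ proves the lemma, since $K$ is closed.
\end{proof}

\begin{corollary}\label{cor:safe}\leavevmode
\begin{enumerate}
\item[(a)] A trade sequence from $R$ whose directions are aligned is safe at $R$.
\item[(b)] If $e$ does not undercut $f$, then $f$ does not undercut $e$.
\item[(c)] If $e$-trades never change $\rho_f$, then $f$-trades never change the cost curve of $e$. In particular, $e$ and $f$ are independent.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let the trades be $y_1,\dots,y_k$. By induction, $y_2,\dots,y_k$ are safe at $R-y_1$. This handles the subsets that contain $y_1$. By Lemma~\ref{lem:undo} they are also safe at $R$, which handles the others.

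(b) Let an $f$-trade lead from $R$ to $R'$. Lemma~\ref{lem:undo} for a single $e$-vector gives $c_{e,R}\le c_{e,R'}$. Comparing derivatives at $0$ gives $\rho_e(R)\le\rho_e(R')$.

(c) Here $e$ undercuts neither $f$ nor $\bar f$. The inequality between cost curves in (b) then applies both to an $f$-trade and to its reverse.
\end{proof}

\begin{lemma}[Superposition]\label{lem:super}
Consider two trade sequences from $R$, with sums $y$ and $w$. Suppose that every direction in the first is independent of every direction in the second. Then the second is also a trade sequence from $R-y$. Moreover, $c_{e,R-y-w}=c_{e,R-y}$ for every $e$ that is independent of all directions in the second sequence.
\end{lemma}
\begin{proof}
Let $P_{i,j}$ be $R$ minus the first $i$ trades of the first sequence and the first $j$ trades of the second. Then $P_{i,0},P_{0,j}\in M$. Suppose that $P_{i-1,j-1}$, $P_{i,j-1}$, and $P_{i-1,j}$ lie in $M$. By Corollary~\ref{cor:safe}(c), the direction of the $j$-th trade of the second sequence has the same cost curve at $P_{i-1,j-1}$ and at $P_{i,j-1}$. So $P_{i,j}\in M$, and the first claim follows by induction. The second claim is another application of Corollary~\ref{cor:safe}(c).
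\end{proof}

The \emph{graph} of a listing has the assets as vertices and the listed pairs as undirected edges.

\begin{fact}[Two-way pairs]\label{fact:bridge}
Let $G$ be conflict-free, and let $e,\bar e\in G$. Then $e$ and $\bar e$ are independent of all other directions in $G$, and their edge lies on no cycle of the graph of $G$.
\end{fact}
\begin{proof}
Any other $f\in G$ undercuts neither $e$ nor $\bar e$. So $f$-trades preserve both rates, and Corollary~\ref{cor:safe}(c) gives independence. If the edge lay on a cycle, then $\rho_e$ would be a product of factors $\rho_f^{\pm1}$ with $f\in G\setminus\{e,\bar e\}$. It would then be constant along $e$-trades, contrary to Fact~\ref{fact:cost}.
\end{proof}

The last two facts concern the pair rule.

\begin{fact}\label{fact:pair}
In the pair rule, an order of amount $v$ advances the position by at most $v$. If $V_e\ge V_{\bar e}$, then all $\bar e$-orders are filled at rate $1$, and the $e$-orders end at a position $X\ge V_{\bar e}$. The sum of all outcomes is then the $e$-trade at $R_0$ that buys $X-V_{\bar e}$ units.
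\end{fact}
\begin{proof}
The first claim holds because all slopes are at least $1$. An eligible order is never stopped by its limit before the end of the initial segment of slope $1$, and on that segment $\beta=\gamma$. This gives the second claim. The first $V_{\bar e}$ units in the two directions cancel, which gives the third.
\end{proof}

\begin{fact}[Monotonicity]\label{fact:mono}
Serve the same list of orders along a curve $C$ from position $x$, and along a curve $\tilde C$ from position $\tilde x\ge x$. If $\tilde C'\le C'$ everywhere, then the second run ends at least as far along as the first.
\end{fact}
\begin{proof}
It suffices to treat one order. Suppose that it moves from $x$ to $x^+$ on $C$. If $x^+\le\tilde x$, there is nothing to prove. Otherwise the move from $\tilde x$ to $x^+$ on $\tilde C$ has no larger length, cost, or final slope. So this move is allowed, and the order goes at least as far as $x^+$.
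\end{proof}

\subsection{The Pool Invariant and Efficiency}\label{sec:wle}

In both mechanisms, directions in different groups are independent. This holds by Fact~\ref{fact:bridge} for Mechanism~1 and by definition for Mechanism~2. The outcomes of each group add up to the sum of a trade sequence from $R_0$, by Fact~\ref{fact:pair} or by the definition of the queue rule. By Lemma~\ref{lem:super}, these sequences can be executed one after another, in any order. Hence $R_{\rm end}\in M$. Putting a given group first shows that each of its directions has the same rate at $R_{\rm end}$ as at the end of that group's own run.

An order that is served but not filled stops at a slope of at least $r$. Under the queue rule, later trades in its group do not lower its rate. Under the pair rule, the order is on the side with the larger total amount. By Fact~\ref{fact:pair}, the group's final rate is the slope at that side's final position, which is at least $r$. So every served order satisfies the wLE condition.

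Finally, let $D$ be as in the last part of Theorem~\ref{thm:open}. By Fact~\ref{fact:bridge}, each two-way pair is a cluster by itself. The other clusters are aligned, so all orders that were not dropped are admitted. For weighted products, the condition on two-way pairs is automatic by Example~\ref{ex:prod}. Only incentive compatibility remains to be proved.

\subsection{Incentive Compatibility of Mechanism 1}\label{sec:ic1}

We begin with a reduction that applies to both mechanisms. Fix a user $u$ of type $(e,t,v,r,\alpha)$ with $e=(a\to b)$, and fix the orders of the other users. Call those that arrive before $\alpha$ and are not dropped \emph{early}. Suppose for contradiction that $u$ has a profitable deviation with outcome $z'$. Let $z=(\beta,\gamma)_e\le z'$ be as in Definition~\ref{def:ic}.

By~\eqref{eq:nogain}, we have $\gamma\ge\beta$. Also $U(z)\ge U(z^*)\ge0$. If $\beta=0$, it follows that $z=0$ and $U(z)=U(z^*)$. Then $z'\ge0$ and $z'\ne0$, contrary to arbitrage resilience. So $\beta>0$, and consequently $v>0$ and $r\ge1$.

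If the honest order is served, let $C_u(x)$ be the cost of $x$ units on its curve, counted from its starting position. We will show that
\begin{equation}\label{eq:menu}
\text{the honest order is served, and }\gamma\ge C_u(\beta),\text{ strictly if }z'\ne z.
\end{equation}
Given~\eqref{eq:menu}, the vector $(\beta,C_u(\beta))_e$ is within the cap. Therefore $U(z)\le r\beta-C_u(\beta)\le U(z^*)$, and the first inequality is strict if $z'\ne z$. This contradicts profitability.

We first treat deviations inside a single group.

\begin{lemma}[Queue rule]\label{lem:queue}
Consider a run of the queue rule under the deviation. Let $S$ be the state after its early orders, and let $Y$ be the sum of the outcomes of some of $u$'s orders in this run. If $Y\ge z$, then $\gamma\ge c_{e,S}(\beta)$, strictly if $Y\ne z$.
\end{lemma}
\begin{proof}
The outcomes after the early orders form an aligned trade sequence from $S$, and they include those of $u$. Corollary~\ref{cor:safe}(a) gives $S-Y\in K$. Since $S-z\ge S-Y$, the state $S-z$ lies in $K$, and it lies outside $M$ if $Y\ne z$. Now apply Fact~\ref{fact:cost}.
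\end{proof}

For the pair $\{a,b\}$, abbreviate $\hat c_{e,m}$ to $\hat c_m$. From now on, let $m$ be the total amount of the other users' eligible $\bar e$-orders, and let $X$ be the position that the early $e$-orders reach on $\hat c_m$. If the honest order is served by the pair rule, then $C_u$ is the function
\[
C_{\rm pair}(x)=\hat c_m(X+x)-\hat c_m(X).
\]

\begin{lemma}[Pair rule]\label{lem:pair}
Suppose that under the deviation the pair rule is run on $\{a,b\}$, and let $Y$ be the sum of $u$'s outcomes in this run. If $Y\ge z$, then $\gamma\ge C_{\rm pair}(\beta)$, strictly if $Y\ne z$.
\end{lemma}
\begin{proof}
Write $Y=(\beta_1,\gamma_1)_e$, so that $\beta_1\ge\beta>0$ and $\gamma_1\le\gamma$. Since $C_{\rm pair}$ is strictly increasing, it suffices to show that $\gamma_1\ge C_{\rm pair}(\beta_1)$. Let $\mu$ be the total amount of $u$'s eligible $\bar e$-orders, so that $V_{\bar e}=m+\mu$.

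\myparagraph{Case $V_e\ge m+\mu$.}
All $\bar e$-orders are filled at rate $1$. So $u$'s $e$-orders receive $\beta_1+\mu$ and pay $\gamma_1+\mu$. They occupy disjoint intervals of $\hat c_{m+\mu}$ after the early orders. By Fact~\ref{fact:mono}, these intervals lie to the right of $X$. Convexity gives
\[
\gamma_1+\mu\ \ge\ \hat c_{m+\mu}(X+\beta_1+\mu)-\hat c_{m+\mu}(X)\ \ge\ \mu+\hat c_m(X+\beta_1)-\hat c_m(X),
\]
where we used $\hat c_{m+\mu}(x+\mu)=\mu+\hat c_m(x)$ and $\hat c_{m+\mu}\le\hat c_m$.

\myparagraph{Case $V_e<m+\mu$.}
Let $V_0$ be the total amount of the other users' eligible $e$-orders. All $e$-orders are filled at rate $1$, so those of $u$ receive $V_e-V_0$ units of $b$. The $\bar e$-orders reach a position of at least $V_e$, and the other users account for a length of at most $m$. So $u$'s $\bar e$-orders occupy a length of at least $V_e-m$, and they pay at least that much of $b$. It follows that $\beta_1\le m-V_0$. Since $X\le V_0$, we get $X+\beta_1\le m$. Therefore $C_{\rm pair}(\beta_1)=\beta_1$, which is at most $\gamma_1$ by~\eqref{eq:nogain}.
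\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:listed}]
It remains to prove~\eqref{eq:menu}. We define a subgraph of the graph of $G$, called the \emph{core}. If $\{a,b\}$ is two-way, the core is this edge. Otherwise, the core is the connected component that contains $\{a,b\}$ in the subgraph of one-way edges.

Delete the core edges from the graph of $G$. We claim that each remaining component contains at most one core vertex. If not, take a shortest remaining path between two distinct core vertices, and close it into a cycle through the core. This cycle contains a two-way edge, namely $\{a,b\}$ in the first case and the first edge of the path in the second. That contradicts Fact~\ref{fact:bridge}.

Write $z'=Y+W$, where $Y$ is the sum of $u$'s outcomes on core edges. By~\eqref{eq:nogain}, the coordinates of $W$ have a nonpositive sum over each remaining component. At a vertex $k$ outside the core, $Y_k=z_k=0$ and $W_k=z'_k\ge0$. Hence $W_k\le0$ at each core vertex $k$, and there $Y_k\ge z'_k\ge z_k$. Thus $Y\ge z$. Since $\one\cdot Y\ge\one\cdot z'$, we also have $Y\ne z$ whenever $z'\ne z$.

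If $\{a,b\}$ is two-way, then $C_u=C_{\rm pair}$, and Lemma~\ref{lem:pair} gives~\eqref{eq:menu}. Otherwise, the state $S$ after the early orders of the queue does not depend on $u$'s strategy. So $C_u=c_{e,S}$, and Lemma~\ref{lem:queue} gives~\eqref{eq:menu}.
\end{proof}

\subsection{Incentive Compatibility of Mechanism 2}

A deviation can now also change the clusters and the set of admitted orders.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
We keep the notation of Section~\ref{sec:ic1} and prove~\eqref{eq:menu}. Let $D_{-u}$ be the set of directions of the other users' orders that are not dropped. The honest run has $D=D_{-u}\cup\{e\}$. Let $\Gamma$ be the cluster of $e$ in $D$. The deviation has some set of directions $D'\supseteq D_{-u}$.

\myparagraph{Step 1: the deviation contains a route from $a$ to $b$.}
Let $T$ be the set of assets from which $b$ can be reached along directions of $u$'s admitted orders, including $b$ itself. An admitted order of $u$ that receives an asset in $T$ also pays with an asset in $T$. So~\eqref{eq:nogain} gives $\sum_{k\in T}z'_k\le0$. But $z'_b>0$, and $z'_k\ge0$ for all $k\ne a$. Hence $a\in T$, and the directions of $u$'s admitted orders include a path $f_1,\dots,f_\ell$ from $a$ to $b$.

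This path lies in one cluster $\Gamma'$ of $D'$. Let $Y$ be the sum of $u$'s outcomes in $\Gamma'$. Distinct clusters use disjoint sets of assets, so $Y$ agrees with $z'$ on the assets of $\Gamma'$ and vanishes elsewhere. Thus $Y\ge z$. As before, $\one\cdot Y\ge\one\cdot z'$ shows that $Y\ne z$ whenever $z'\ne z$.

\myparagraph{Step 2: the direction $e$ behaves like the route.}
We have $\rho_e=\prod_i\rho_{f_i}$. By Corollary~\ref{cor:safe}(b), a direction that is a complement of no $f_i$ is not a complement of $e$. By Corollary~\ref{cor:safe}(c), a direction that is independent of every $f_i$ is independent of $e$. A direction that shares an asset with $e$ shares one with $f_1$ or $f_\ell$. So every direction linked to $e$ is linked to some $f_i$, and therefore $\Gamma\cap D_{-u}\subseteq\Gamma'$.

If $\Gamma'$ involves only two assets, they are $a$ and $b$, and $\Gamma$ involves only these two as well. Then $C_u=C_{\rm pair}$, and Lemma~\ref{lem:pair} gives~\eqref{eq:menu}. From now on, assume that $\Gamma'$ is run by the greedy rule. Its admitted directions are aligned and include every $f_i$. Hence
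\begin{equation}\label{eq:admit}
\text{no direction admitted in $\Gamma'$ is a complement of $e$.}
\end{equation}

\myparagraph{Step 3: early orders outside $\Gamma$ have no effect.}
Let $S'$ be the state after the early orders in the run on $\Gamma'$. Let $S$ be the state obtained by running the greedy rule on the early orders of $\Gamma$ alone.

An early order of $\Gamma'$ that is outside $\Gamma$ belongs to another cluster of $D$. Its direction is thus independent of every direction in $\Gamma$, including $e$. Independent directions are not complements, so both runs admit the same early orders of $\Gamma$.

These orders also get the same outcomes in both runs. Indeed, suppose that up to some point in the run on $\Gamma'$, the early trades inside $\Gamma$ and those outside $\Gamma$ each form a trade sequence from $R_0$. By Lemma~\ref{lem:super}, the next early order faces the same cost curve as it would at the end of its own sequence, so it extends that sequence. By induction the outcomes agree, and the same lemma gives $c_{e,S'}=c_{e,S}$. Lemma~\ref{lem:queue} now yields
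\begin{equation}\label{eq:greedy}
\gamma\ge c_{e,S}(\beta),\quad\text{strictly if }z'\ne z.
\end{equation}

\myparagraph{Step 4: comparison with the honest run.}
Suppose that $\Gamma$ involves at least three assets. By~\eqref{eq:admit} and Step~3, the honest order is admitted, and $C_u=c_{e,S}$. So~\eqref{eq:greedy} gives~\eqref{eq:menu}.

Suppose instead that $\Gamma$ involves only $a$ and $b$, so that $C_u=C_{\rm pair}$. By~\eqref{eq:admit} and Step~3, the greedy rule on $\Gamma$ admits no early $\bar e$-order. It therefore admits all early $e$-orders. Let $X_0$ be the position that they reach on $\hat c_0=c_{e,R_0}$. Started from position $m$ on $\hat c_m$, the same orders would end at $m+X_0$. So $X\le m+X_0$ by Fact~\ref{fact:mono}, and convexity gives
\[
C_{\rm pair}(\beta)\le\hat c_m(m+X_0+\beta)-\hat c_m(m+X_0)=c_{e,S}(\beta).
\]
Together with~\eqref{eq:greedy}, this proves~\eqref{eq:menu}.
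\end{proof}

\section{Impossibility in the Presence of Complements}\label{sec:imp}

The negative results hold for a wider class of mechanisms. A \emph{relaxed} mechanism may be randomized, and it may keep or burn a surplus. That is, its end state may be any $R_{\rm end}\in K$ that is coordinatewise at most $R_0$ minus the sum of the outcomes. Caps, limit rates, and efficiency must hold with probability one. A relaxed mechanism is \emph{truthful in rates} if no user can raise its expected utility by changing only the limit rate of its order. Every IC mechanism is a relaxed mechanism that is truthful in rates.

\begin{theorem}[Complements preclude efficiency]\label{thm:imp}
Suppose that the pool is regular and that $G$ is not conflict-free. Then no relaxed mechanism for $G$ is both truthful in rates and wLE, even on batches of two orders.
\end{theorem}

\begin{theorem}[Approximate efficiency]\label{thm:approx}
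Consider the constant-product pool on $n\ge3$ assets, any initial state, and a listing that contains the path $1\to2\to\dots\to n$. If a relaxed mechanism is truthful in rates and $\theta$-wLE, then
\[
\theta\le\min\Bigl\{\frac34,\ \sqrt{\frac{32}{n+2}}\Bigr\}.
\]
\end{theorem}

Combining Theorems~\ref{thm:listed} and~\ref{thm:imp} gives our main result.

\begin{theorem}[Characterization]\label{thm:char}
For a regular pool and a listing $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is conflict-free.
\item[(ii)] Some mechanism for $G$ is arbitrage resilient, IC, and wLE.
\item[(iii)] Some relaxed mechanism for $G$ is truthful in rates and wLE.
\end{enumerate}
When all directions are listed, these conditions hold if and only if $n=2$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:listed} gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is immediate, and Theorem~\ref{thm:imp} gives (iii)$\Rightarrow$(i). The full listing is conflict-free for $n=2$. For $n\ge3$ it contains a triangle of two-way pairs, so it is not conflict-free by Fact~\ref{fact:bridge}.
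\end{proof}

\subsection{Useful Facts}

Assume that the pool is regular. For $R\in M$ and directions $e=(a\to b)$ and $f$, define
\[
A(R)=-\nabla^2\Phi(R),\qquad d_e(R)=\frac{\one_b}{\partial_b\Phi(R)}-\frac{\one_a}{\partial_a\Phi(R)},\qquad h_{ef}(R)=d_e(R)^\top A(R)\,d_f(R).
\]
The vector $d_e(R)$ is tangent to $M$, and $h_{ef}(R)$ does not depend on the units of the assets.

\begin{lemma}\label{lem:state}
If $f$ undercuts $e$ and $f\ne\bar e$, then there is a state $R_0\in M$ at which $h_{ef}<0$ and the matrix $\left(\begin{smallmatrix}h_{ee}&h_{ef}\\h_{ef}&h_{ff}\end{smallmatrix}\right)$ is positive definite.
\end{lemma}
\begin{proof}
During an $f$-trade the state moves in the direction $-d_f$, and the derivative of $\log\rho_e$ along $-d_f$ is $h_{ef}$. So $h_{ef}<0$ on a nonempty relatively open subset of $M$.

A small piece of this subset is the graph of a twice continuously differentiable function $\varphi$ on an open ball of $\RR^{n-1}$. This function is strictly convex, because $K$ is convex and $M$ contains no segment. So $\nabla\varphi$ is injective, and its image is open by invariance of domain. By Sard's theorem, $\nabla^2\varphi$ is nonsingular, hence positive definite, at some point. Let $R_0$ be the corresponding state.

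Differentiating $\Phi(x,\varphi(x))=L$ twice shows that, in these coordinates, the form $A(R_0)$ on the tangent space equals $\partial_n\Phi(R_0)\,\nabla^2\varphi$. So it is positive definite. Finally, $f\notin\{e,\bar e\}$, so $d_e$ and $d_f$ have different supports and are linearly independent.
\end{proof}

\myparagraph{Small orders.}
Fix $R_0$ and directions $e_1,\dots,e_k$ for which $H=(h_{e_ie_j}(R_0))_{i,j}$ is positive definite. Let $\lambda$ be its least eigenvalue, and put $B=H^{-1}$ and $V=1+2\sqrt k/\lambda$. For $s\in[0,1]^k$ and $\varepsilon>0$, consider $k$ users with fixed arrival times. User $i$ has direction $e_i=(a_i\to b_i)$, amount $\varepsilon V$, and limit rate $1+\varepsilon s_i$. The orders are either all {\sf Buy} or all {\sf Sell}. If user $i$ gets the outcome $(\beta_i,\gamma_i)_{e_i}$, define its rescaled quantity and utility by
\[
x_i(s)=\beta_i/\varepsilon,\qquad U_i(s)=\bigl((1+\varepsilon s_i)\beta_i-\gamma_i\bigr)/\varepsilon^2\ \ge0.
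\]
Truthfulness in rates says that whenever $s$ and $s'$ differ only in coordinate $i$,
\begin{equation}\label{eq:env}
\E\,U_i(s)\ \ge\ \E\,U_i(s')+(s_i-s_i')\,\E\,x_i(s').
\end{equation}
Below, asymptotic notation refers to $\varepsilon\to0$. It is uniform in $s$ and in the mechanism's coins.

\begin{lemma}\label{lem:second}
For a relaxed $\theta$-wLE mechanism, with probability one the vector $x=x(s)$ is $O(1)$ and satisfies
\begin{align}
\textstyle\sum_iU_i(s)&\le s\cdot x-\tfrac12x^\top Hx+o(1),\label{eq:budget}\\
Hx&\ge\theta s-o(1).\label{eq:eff}
\end{align}
\end{lemma}
\begin{proof}
Let $\pi_i=\gamma_i-\beta_i$ and $d_i=\one_{b_i}-\one_{a_i}$. The end state is $R_0-y$, where
\[
y=\sum_i(\beta_id_i-\pi_i\one_{a_i})+w
\]
and $w\ge0$ is the burnt surplus. By~\eqref{eq:support}, $0\le\one\cdot w\le\sum_i\pi_i$. In particular $\sum_i\beta_i\le\sum_i\gamma_i$, so either kind of cap gives $\beta_i=O(\varepsilon)$. The limit rates give $\pi_i\le\varepsilon\beta_i=O(\varepsilon^2)$. Since $\sum_i\pi_i\ge0$, each $|\pi_i|$ is $O(\varepsilon^2)$, and so is $w$. Thus $y=\varepsilon\sum_ix_id_i+O(\varepsilon^2)$.

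Taylor's theorem now gives
\[
0\le\Phi(R_0-y)-L=-\one\cdot y-\tfrac12y^\top A(R_0)y+o(\varepsilon^2)\le\sum_i\pi_i-\tfrac{\varepsilon^2}{2}x^\top Hx+o(\varepsilon^2).
\]
Since $U_i=s_ix_i-\pi_i/\varepsilon^2$, this is~\eqref{eq:budget}.

The left side of~\eqref{eq:budget} is nonnegative. Hence $\frac\lambda2\|x\|^2\le\sqrt k\,\|x\|+o(1)$, and so $\|x\|\le V-1+o(1)$. For small $\varepsilon$, both $\beta_i$ and $\gamma_i$ are therefore below $\varepsilon V$, and no order is filled. From $\nabla\Phi(R_0-y)=\one+A(R_0)y+o(\varepsilon)$, we get
\[
\rho_{e_i}(R_{\rm end})=1+\varepsilon(Hx)_i+o(\varepsilon).
\]
By $\theta$-wLE this is at least $1+\varepsilon\theta s_i$, which is~\eqref{eq:eff}.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Take complements $e_1,e_2\in G$ that are not opposites, and take $R_0$ from Lemma~\ref{lem:state}. Since $H$ is positive definite and $H_{12}<0$, all entries of $B$ are positive. Consider a relaxed mechanism that is truthful in rates and $\theta$-wLE. Multiplying~\eqref{eq:eff} by $B$ gives $x(s)\ge\theta Bs-o(1)$.

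Fix an integer $N$. Apply~\eqref{eq:env} to user $1$ along the points $(j/N,1)$ for $j=1,\dots,N$. This gives
\[
\E\,U_1(1,1)\ \ge\ \frac1N\sum_{j=1}^{N-1}\E\,x_1(j/N,1)\ \ge\ \theta\Bigl(1-\frac1N\Bigr)\Bigl(\frac{B_{11}}2+B_{12}\Bigr)-o(1).
\]
The symmetric bound holds for user $2$. On the other hand, the maximum of $\one\cdot x-\frac12x^\top Hx$ over $x$ is $\frac12\one^\top B\one$. By~\eqref{eq:budget}, the two utilities at $s=(1,1)$ add up to at most this value plus $o(1)$. Letting $\varepsilon\to0$ and then $N\to\infty$, we obtain
\begin{equation}\label{eq:deficit}
\theta\Bigl(\frac{B_{11}+B_{22}}2+2B_{12}\Bigr)\ \le\ \frac{B_{11}+B_{22}}2+B_{12}.
\end{equation}
Since $B_{12}>0$, this fails for $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may take $\Phi=\sum_k\log R_k$, which has the same level sets and rates as the product. In our units, $R_0=\one$ and $A(R_0)$ is the identity matrix. The directions $1\to2$ and $2\to3$ give $B=\frac13\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and the derivation of~\eqref{eq:deficit} yields $\theta\le3/4$.

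Now take $e_i=(i\to i+1)$ for $i=1,\dots,n-1$. The matrix $H$ has $2$ on the diagonal, $-1$ next to the diagonal, and $0$ elsewhere. Its inverse has the positive entries $B_{ij}=B_{ji}=i(n-j)/n$ for $i\le j$. Hence
\[
\tr B=\frac{n^2-1}6,\qquad\one^\top B\one=\frac{n(n^2-1)}{12}.
\]
Draw $s$ uniformly from $\{0,1\}^{n-1}$, and let $\sigma=2s-\one$. From here on, expectations are over $s$ as well as the mechanism's coins.

By~\eqref{eq:env}, the expected utility of user $i$ when $s_i=1$ is at least its expected quantity when $s_i=0$. Thus $\E\,U_i\ge\E[(1-s_i)x_i]$. Summing over $i$ and using~\eqref{eq:budget} gives
\[
\E\bigl[\sigma\cdot x-\tfrac12x^\top Hx\bigr]\ge-o(1).
\]
Completing the square gives $\sigma\cdot x\le\sigma^\top B\sigma+\frac14x^\top Hx$. The signs $\sigma_i$ are independent and uniform, so $\E[\sigma^\top B\sigma]=\tr B$. Therefore
\[
\E[x^\top Hx]\le4\tr B+o(1).
\]
For a lower bound, write $x^\top Hx=(Hx)^\top B(Hx)$. Since $B$ has positive entries and $x$ is bounded, \eqref{eq:eff} gives
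\[
\E[x^\top Hx]\ge\theta^2\,\E[s^\top Bs]-o(1)=\frac{\theta^2}4\bigl(\one^\top B\one+\tr B\bigr)-o(1).
\]
Letting $\varepsilon\to0$, we conclude that $\theta^2\le16\tr B/(\one^\top B\one+\tr B)=32/(n+2)$.
\end{proof}

\section{Conclusion}

The guarantees known for two-asset batch AMMs extend to a regular pool with any number of assets exactly when the only listed directions that help one another are opposites. When all directions are listed, arbitrage resilience, incentive compatibility, and the exact pool invariant can still be kept, but with three or more assets some eligible orders must at times be left inefficiently unfilled. It would be interesting to find the best efficiency that incentive compatibility allows on such batches, and to learn whether the surplus diversion of~\cite{SZCL26} can replace fair sequencing on every conflict-free listing.

\end{document}
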